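# A short construction of a fundamental domain for $V_3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rees described the type III hyperbolic components in the space $V_3$ of quadratic rational maps with a critical point of period three, by constructing fundamental domains for the punctured surfaces $V_{3,m}$. We give a short proof of this description which does not use her Resident's View. In three regions of $V_3$ we recover her fundamental domain. In the fourth we obtain one with the same indexing by a different algorithm, without her symbolic formula for the paths.

## 1. Introduction

The space $V_3$ is the family
$$h_a(z)=\frac{(z-a)(z-1)}{z^2},\qquad a\in\mathbb C\setminus\{0\}.$$
Each map has the critical cycle $0\mapsto\infty\mapsto1\mapsto0$. The other critical point and its value are
$$c=\frac{2a}{a+1},\qquad v=-\frac{(a-1)^2}{4a}.$$
A *type III centre* is a parameter for which $v$ is strictly preperiodic and falls into the critical cycle.

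Rees [R3] divides $V_3$ into four regions and describes each centre by a path in the dynamical plane of a polynomial. Three regions contain only captures, and the fourth is indexed by certain sets $U^p$. Her proof uses the monograph [R2], Tan Lei's theorem, and a long analysis of words and twist homeomorphisms. I know of no other proof.

We use none of these ingredients. In each easy region the Hubbard tree moves holomorphically, and the parameters for which $v$ lies on its preimages give the required tree. The bijection for the fourth region is then an identity of generating functions. From [R2] we need only an injectivity statement, which we prove directly.

The Main Theorem appears in [R3] in several versions. We prove the first version (2.10 there), the fundamental domain statement (5.7), and the final version in the easy cases (6.1). Of the final version in the hard case (7.8), we prove the shape of the tree, its division into blocks indexed by the $U^p$, and compatibility as $m$ increases. **We do not prove the rest of 7.8.** That part specifies the crossings and endpoints of particular paths, by words which [R3] defines and treats for $p=0$ only. Also, for $p\ge1$, we identify the paths separating the blocks with capture paths only at their own preperiod.

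Parameter trees for star-like polynomials go back to Luo [L], Aspenberg–Yampolsky [AY] and Timorin [T]. In [R4], Rees reports that ideas of Timorin suggest a direct proof of the capture statement for $V_3(a_1,-)$, and notes that the easy cases determine the count in the hard one. The degree count below follows [R3]. The landing argument in 2.2 adapts [DH1], and the control of limits of rays by hyperbolic step length comes from [PR, PZ].

Section 2 describes the regions and gives a first statement of the theorem. Section 3 contains the counting, and Section 4 relates parameter paths to dynamical paths. The final statement is in Section 5, and is proved in Sections 6 and 7.

## 2. The space $V_3$

### 2.1. Notation and quoted results

Put $g_a=h_a^3$ and $f_m(a)=h_a^m(v)$. Let
$$Z_m(a)=h_a^{-m}\{0,1,\infty\},\qquad Y_m(a)=Z_m(a)\cup\{v\},$$
$$P_m=\{a:v\in Z_m(a)\},\qquad V_{3,m}=V_3\setminus P_m.$$
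Thus $P_0=\{\pm1\}$, and the other points of $P_m$ are the type III centres of preperiod at most $m$.

The point $c$ is fixed for three parameters $a_0$, $\overline{a_0}$ and $a_1<-1$. These give the rabbit, antirabbit and aeroplane polynomials, up to conjugacy. We write $H_a$ for the hyperbolic component containing $a$. For $j\in Z_0$, let $F_j$ be the Fatou component of $j$, and for $a\ne\pm1$ let $\phi_j$ be the Böttcher coordinate of $g_a$ at $j$.

We use the following standard results.

**(A)** The Julia set of $h_a$ is connected [M1, Lemma 8.2]. It is locally connected if $h_a$ is geometrically finite [TY].

**(B)** A type III component is mapped conformally onto $\mathbb D$ by the Böttcher coordinate of the first iterate of $v$ in the immediate basin. We have $H_1=\{v\in F_0\}$ and $H_{-1}=\{v\in F_1\}$. On each of these two, $\Phi(a)=\phi_j(v)$ is a threefold covering of $\mathbb D$, branched only at the centre [R1].

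**(C)** A periodic internal ray which meets no critical point lands at a repelling or parabolic periodic point. In the repelling case the ray and its landing point persist under perturbation [DH1, M2].

**(D)** A holomorphic motion over a disc extends to the closure [MSS], and to a motion $\chi_a$ of the sphere [S]. For holomorphic $f$, the map $a\mapsto\chi_a^{-1}(f(a))$ is locally quasiregular [DH2]. So it is constant, or locally an orientation-preserving branched covering.

**(E)** A Thurston equivalence between critically finite hyperbolic rational maps, relative to finite forward invariant sets containing the postcritical sets, is isotopic to a Möbius map relative to those sets [DH3, BCT].

**(F)** On a fixed immediate parabolic basin of degree two, a map is conformally conjugate to $(3w^2+1)/(3+w^2)$ on $\mathbb D$. The Fatou coordinate vanishing at the critical point is a branched covering of $\mathbb C$, with critical values $0,-1,-2,\dots$ [DH1].

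By (A), $v\notin F_\infty$, since otherwise $h_a^{-1}F_\infty$ would be an annulus. If $v\in F_j$, the only critical values of $g_a|F_j$ are $j$ and $v$. So $\phi_j^{-1}$ is univalent on the disc of radius $|\Phi|^{1/2}$. Its image, the *Böttcher disc*, contains $v$ and meets $Z_m(a)$ only in $j$.

Let $\ell_j(a)$ be the internal ray of angle $0$ at $j$. These three rays can be continued indefinitely unless $\Phi(a)\in(0,1)$. By (B), this condition defines six *parameter rays*.

### 2.2. The four regions

**Lemma.** *Two parameter rays are $(0,1)$ and $(-1,0)$. Two others, one from each of $\pm1$, lie in the upper half-plane and land at a common point $x$. The remaining two are their conjugates. For a primitive cube root of unity $\eta$, the arc of $H_{a_1}$ on which the attracting fixed point has multiplier $r\eta$, $0\le r<1$, also lands at $x$.*

*Proof.* If $1+w$ is a fixed point of multiplier $\lambda$, then
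$$a=-\frac{(1+w)(1+w+w^2)}{w},\qquad \lambda=\frac{1+w-w^3}{w(1+w)^2}.$$
For $w=it$ we have $|\lambda|^2=1+(t+t^3)^{-2}>1$, and $\lambda(\infty)=-1$. The zero of $\lambda$ giving $a_1$ is the only one with $\operatorname{Re}w>0$. Hence $\lambda$ uniformises $H_{a_1}$, and the arc $\lambda=r\eta$ ends at a parameter $x\ne0,\infty$. The formulae also give $(-\infty,a_1]\subset H_{a_1}$.

For real $a$, a non-real multiplier occurs together with its conjugate, and only one critical point is free. So the closed arc is non-real except at $a_1$. Choose $\eta$ so that $\operatorname{Im}x>0$.

By Koebe's theorem, $\Phi\sim\phi_j'(j)(v-j)$ near $\pm1$. This gives $\Phi\sim-(a-1)^3/2$ and $\Phi\sim(a+1)^3$ respectively. By symmetry, each of $\pm1$ has one real ray, directed towards $0$, and one ray in each open half-plane. By (C), a parameter ray accumulates only at $0$, at $\infty$, or at the finitely many parameters where $g_a$ has a fixed point of multiplier $1$. So it lands.

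Off the closures of the parameter rays, the $\ell_j$ move holomorphically. By (D), their landing pattern is constant on each complementary component.

Let $\mu(a)$ be the multiplier of the second cycle of period three. It is a nonconstant holomorphic function. At $x$ this cycle collapses to the parabolic point, so $\mu(x)=1$. Suppose fewer than two parameter rays land at $x$. Then a dense part of a neighbourhood of $x$ has the aeroplane's pattern, in which the $\ell_j$ land on this cycle. So $|\mu|\ge1$ near $x$, contradicting the open mapping theorem.

Finally, the three polynomials have different patterns, counting cyclic order. So there are at least three complementary components, and this forces both real rays to land at $0$. ∎

Let $\omega'_{\pm1}$ run from $a_1$ to $x$ and then to $\pm1$ along these arcs, and let $\omega_{\pm1}$ be the conjugate paths. The arcs cut the parameter sphere into four Jordan domains:

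- $W_0=V_3(a_0)$ and its conjugate, containing $a_0$ and $\overline{a_0}$;
- $W_-=V_3(a_1,-)$, bounded by $\omega_{-1}$ and $\omega'_{-1}$;
- $W_+=V_3(a_1,+)\cup\{\infty\}$, bounded by $\omega_1$ and $\omega_1'$.

We write $P_m(a_0)$, $P_m(\overline{a_0})$ and $P_m(a_1,\pm)$ for the parts of $P_m$ in these domains. Rees removes $H_{\pm1}$ and $H_{a_1}$ from the regions, which does not change these sets.

### 2.3. Captures and trees

Let $s$ be one of the three polynomials, with $Z_m=Z_m(s)$. We use $s$ itself in place of the Thurston equivalent lamination map. External rays start at its fixed critical point $v$.

For a path $\beta$ starting at $v$, let $\sigma_\beta$ be a homeomorphism supported near $\beta$ which pushes $v$ along $\beta$. A *capture path* [W] follows an external ray, and then an internal ray to a point of $Z_m$. For the aeroplane, $\beta_q$ denotes the capture path of external angle $q$.

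Let $T$ be the Hubbard tree. It is the union of the closed rays $\ell_j$ for the rabbit, and $[-\infty,1]$ for the aeroplane. Put $T_m=s^{-m}T$. Its vertices are the points of $Z_m$ and, for the rabbit, the preimages of the trivalent point of $T$.

A *limb* is a component of $T_m\setminus T$. A *corner* is a sector between consecutive edges at a vertex. Each corner at a point of $Z_m$ is reached from $v$ by one homotopy class of paths in the complement of $T_m$, and this class is that of a capture path.

For the rabbit, let $T_m'$ consist of $0$, $1$ and the limbs attached there. It contains exactly the points of $Z_m$ outside the sector of angles $(1/7,2/7)$. For the aeroplane, let $T_m'$ consist of $1$ and the limbs attached there. It contains exactly the points of $Z_m$ in the sector $(-1/7,1/7)$.

### 2.4. Symbolic dynamics

Cut the aeroplane along the ray pairs $\pm k/14$, $1\le k\le6$. From left to right the pieces are $L_1,L_2,L_3,C,R_3,R_2,R_1$. Let $UC$ and $BC$ be the upper and lower parts of $C\setminus F_0$. Then $s$ maps the pieces bijectively as follows:
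$$L_1,R_1\to R_1\cup R_2,\qquad L_2,R_2\to C\cup R_3,$$
$$L_3,R_3\to L_2\cup L_3,\qquad UC,BC\to L_1\setminus F_\infty .$$
Write $D(w)$ for the set of points whose itinerary starts with the word $w$. Write $wX$ for the image of $X$ under the inverse branch given by $w$. Put
$$u_n=L_2(UC\,L_1R_2)^nBC,\qquad v_{i,n}=L_2(UC\,L_1R_2)^nR_3L_2R_3L_3^{2i-1}L_2,$$
$$A^0=\bigcup_{n\ge0}D(u_n),\qquad A^p=\Big(A^0\cup\bigcup_{n\ge0,\ 1\le i\le p}D(v_{i,n})\Big)\setminus(L_2R_3)^2L_3^{2p-1}A^0\quad(p\ge1).$$
Rees's sets are
$$U^0=D(BC)\cup L_3\big(D(L_2)\setminus A^0\big)\cup\bigcup_{k\ge1}\Big(D(L_3^{3k+1}L_2)\cup D(L_3^{3k-1}L_2BC)\Big),$$
$$U^p=\bigcup_{k\ge0}L_3^{2p-1+k(2p+3)}\Big(A^p\cup L_3^2\big(D(L_2)\setminus A^p\big)\Big)\quad(p\ge1).$$
We have read the formulae of [R3, 2.10] as they are used in the count in [R3, 3.5]. Thus the removal from $U^0$ starts at $n=0$, and nested additions and removals alternate. As in [R3, 3.3], put $q_p=\frac13-\frac1{21}4^{-p}$.

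### 2.5. The Main Theorem (first version)

**Main Theorem (first version).** *In each region there is an injective map $a\mapsto\beta(a)$, from type III centres of preperiod at most $m$ to classes of paths from $v$ to $Z_m$, such that $h_a$ is Thurston equivalent to $\sigma_{\beta(a)}\circ s$. Here $s$ is the polynomial of the region.*

1. *On $P_m(a_0)$ the paths are capture paths, and their endpoints give a bijection onto the points of $Z_m\setminus Z_0$ outside the sector $(1/7,2/7)$. The conjugate statement holds for $\overline{a_0}$.*
2. *The same holds on $P_m(a_1,-)$, with the points inside the sector $(-1/7,1/7)$.*
3. *The paths $\beta_{q_p}$ and $\beta_{1-q_p}$, $p\ge1$, both represent one centre of preperiod $2p$ in $V_3(a_1,+)$. There is a bijection from $P_m(a_1,+)$ to $\bigcup_p(U^p\cap Z_m)\times\{p\}$, and the image of $a$ determines $\beta(a)$ algorithmically.*

## 3. Counting

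### 3.1. The two ends of $V_3$

As $a\to0$, with $w=az$, we have $h_a=1-a/w+O(a^2)$ and $h_a^2=-a/w+O(a^2)$. So, in the coordinate $w$ and locally uniformly on $\mathbb C\setminus\{0\}$,
$$g_a\to w+w^2,\qquad v\to-\tfrac14. \tag{3.1}$$
As $a\to\infty$, we have $v/a\to-\frac14$ and
$$\frac{h_a(z)}a\to\frac{1-z}{z^2},\qquad h_a(aw)\to1-\frac1w,\qquad h_a(z)\sim-\frac az\ \text{ for }1\ll|z|\ll|a|. \tag{3.2}$$
The first two limit maps send $[5,\infty)$ and $[-\frac14,0)$ into one another.

Thus at $0$ the function $f_{3k}$ has a simple pole, $f_{3k+1}$ tends to $1$, and $f_{3k+2}/a$ has a limit in $[4,\infty)$. At $\infty$ the function $f_{2k}/a$ has a negative limit, and $f_{2k+1}$ has a limit in $[5,\infty)$.

### 3.2. Numbers of type III components

For a set $X$ of centres, or of points of $\bigcup Z_m\setminus Z_0$, put $[X]=\sum_X t^{\text{preperiod}}$. For a subset of a dynamical plane we count only such points. Put
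$$y=\frac{t}{(1-2t)(1+t+t^2)}.$$

**Lemma.** *The set of all type III centres has series $\big(5+4t+t/(1-t^2)\big)y$.*

*Proof.* Let $\delta_k$ be $1$ if $k\mid m$, and $0$ otherwise. Let $d_m=\deg f_m$. The poles of $f_m$ in $V_3$ are the zeros of $f_{m-1}$, with doubled multiplicity. By 3.1,
$$d_0=2,\qquad d_m=2d_{m-1}-\delta_3+\delta_2 .$$
The centres of preperiod $m$ are the zeros in $V_{3,0}$ of $f_{m-1}-a$ and of $f_{m-1}-a/(a+1)$. They are simple by (B). At $\pm1$, each $f_k$ takes a value in $Z_0$ with multiplicity at least two.

So the first function has degree $d_{m-1}+\delta_2$, and the second has degree $d_{m-1}+1-\delta_3$. There are zeros outside $V_{3,0}$ only when $3\mid m$. These are simple, and lie at $0$ and $1$ for the first function and at $0$ for the second. The number of centres is therefore
$$2d_{m-1}+1+\delta_2-4\delta_3=d_m+1-3\delta_3 .$$
The series is
$$\frac1{1-2t}\Big(2+\frac{t^2}{1-t^2}-\frac{t^3}{1-t^3}\Big)+\frac1{1-t}-\frac3{1-t^3},$$
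which simplifies as stated. ∎

### 3.3. Numbers of points in the dynamical planes

**Lemma.** *The set $\bigcup_m T_m'$ has series $2(1+t)y$ for the rabbit and $y$ for the aeroplane. Also $[U^p]=t^{2p+1}y$.*

*Proof.* There are $2^m$ points of preperiod $m$. The rabbit's three branches at its trivalent fixed point have series $X$, $tX$ and $t^2X$, the last being the omitted branch. Their sum is $2t/(1-2t)$, so $X=2y$.

For the aeroplane, put $X=[R_1\cup R_2]$. The transitions in 2.4 give
$$[R_1]=t(1+X),\qquad [R_2]=[L_2]-t,\qquad [BC]=[UC]=t^2X,$$
$$[L_3]=[R_3]=t([L_2]+[L_3]),\qquad [L_2]=t(1+2[BC]+[R_3]).$$
Hence $X=y$, $[L_2]=(1-t)y$ and $[BC]=t^2y$.

Summing geometric series gives $[A^0]=t[BC]/(1-t^3)$ and
$$[U^0]=\frac{t[L_2]+(1-t^2)[BC]}{1-t^3}=ty.$$
For $p\ge1$, put $N=2p+3$. The set removed in forming $A^p$ lies in $D(v_{p,0})$. So
$$[A^p]=(1-t^N)[A^0]+\frac{t^5+t^7+\dots+t^N}{1-t^3}[L_2],$$
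$$[U^p]=\frac{t^{2p-1}}{1-t^N}\big(t^2[L_2]+(1-t^2)[A^p]\big)=t^{2p}[U^0].\qquad∎$$

Once parts 1 and 2 of the theorem are proved, subtraction shows that the centres in $W_+$ have series
$$\frac{ty}{1-t^2}=\sum_{p\ge0}[U^p]. \tag{3.3}$$

## 4. From parameter paths to dynamical paths

### 4.1. The map $\rho$

Along a path $a(t)$ in $V_{3,k}$, the set $Y_k(a(t))$ moves by an isotopy. We call its final map $\varphi$ the *transport* of $Y_k$. Lifting the isotopy gives the transport $\psi$ of $Z_{k+1}$, with $h_{a(1)}\psi=\varphi h_{a(0)}$.

We use the Birman exact sequence in the following form. Classes relative to $Y_k$ which agree relative to $Z_k$ differ by pushing $v$ round a loop, and the class of that loop is unique.

Let $\omega$ be a path in $V_{3,m}$ from the polynomial $s$ to a puncture $b\in P_m$. For $a$ near $b$ there is a *short path* from $v$ to $Z_m(a)$. If $b$ is of type III, it is the segment to the unique nearby point of $Z_m(a)$. If $b=\pm1$, it is the radius from $v$ to $j$ in the Böttcher disc. Define $\rho(\omega)$ by transporting the short path back along $\omega$. This is the track of $v$ as seen with $Z_m$ held fixed, which is Rees's map $\rho$.

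**Lemma.** *If $b$ is of type III, then $h_b$ is Thurston equivalent to $\sigma_{\rho(\omega)}\circ s$.*

*Proof.* Let $z(t)\in Z_m(\omega(t))$ be the continuous branch ending at $v(b)$. Let $\chi_t$ be an isotopy following its forward orbit $X_t$. The maps $s_t=\chi_t^{-1}h_{\omega(t)}\chi_t$ all agree on $X_0$. Their free critical value traces a path $\beta$ representing $\rho(\omega)$ relative to $X_0$. Then $\sigma_{\beta|[t,1]}\circ s_t$ is a path of critically finite maps, with postcritical set $X_0$, from $\sigma_\beta\circ s$ to a conjugate of $h_b$. ∎

### 4.2. Injectivity

**Lemma.** *The transport of $Y_m$ is injective on $\pi_1(V_{3,m})$, and $\rho$ is injective on homotopy classes.*

*Proof.* We prove the first assertion by induction. For $m=0$, the map $v:V_{3,0}\to\overline{\mathbb C}\setminus Z_0$ is a covering.

For $m>0$, let $\tilde V$ and $\tilde X$ be the universal covers of $V_{3,m-1}$ and $\overline{\mathbb C}\setminus Z_{m-1}$. Let $\tilde P$ and $\tilde Z$ be the preimages in them of $P_m$ and $Z_m$. Trivialise the motion of $Z_m(a)$ over $\tilde V$. The position of $v$ then lifts to a map $u:\tilde V\to\tilde X$ with $u^{-1}\tilde Z=\tilde P$. By (B), $u$ has local degree one on $\tilde P$.

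Suppose two points of $\tilde P$, over $b$ and $b'$, have the same image. Along a path between them, the transport of $Y_{m-1}$ and its lift are isotopic relative to $Y_{m-1}(b)$. So they form a Thurston equivalence fixing $0,1,\infty$. By (E), $b=b'$ and the transport is trivial. By induction the two points coincide.

Hence $u_*:\pi_1(\tilde V\setminus\tilde P)\to\pi_1(\tilde X\setminus\tilde Z)$ is injective on abelianisations. These groups are free. Any $n$ basis elements therefore map to generators of a free group of rank $n$, and so to a basis of it. Thus $u_*$ is injective. By induction, a loop with trivial transport lies in $\pi_1(\tilde V\setminus\tilde P)$. There the transport pushes $v$ round the image under $u_*$, so the loop is trivial.

Now let $\omega$ end at a puncture of preperiod $l$, and put $\beta=\rho(\omega)$. Consider the loop which follows $\omega$, circles the puncture and returns. Its transport fixes $\beta$, and we claim that $\beta$ determines it.

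Relative to $Y_l$, this transport pushes $v$ along $\beta$ and round the endpoint, once if $l>0$ and twice if $l=0$. If it is known relative to $Y_k$, with $k\ge l$, then it is known relative to $Z_{k+1}$ by lifting. The remaining ambiguity is a push of $v$ fixing $\beta$. This is a power of the loop round the endpoint of $\beta$, and the power is already visible relative to $Y_k$. So $\beta$ determines the transport, hence the loop, and hence $\omega$. ∎

### 4.3. The boundary paths

**Lemma.** *For every $m$, $\rho(\omega_1)=\beta_{2/7}$ and $\rho(\omega_1')=\beta_{5/7}$. The images of $\omega_{-1}$ and $\omega_{-1}'$ are $\beta_{1/7}$ and $\beta_{6/7}$, in some order.*

*Proof.* Consider $\omega'_{\pm1}$, with $j=0$ or $1$ accordingly. We construct paths $I_a$ from $v$ to $j$ on both sides of $x$, and show that they are homotopic across $x$. Let $z_*$ be the parabolic point of $h_x$, and $B_1,B_2,B_3$ its immediate basins.

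Let $S_\kappa(a)$ be the set of points in $g_a$-invariant Fatou components which $g_a$ moves a hyperbolic distance at most $\kappa$.

*Claim: as $a\to x$, any limit of points of $S_\kappa(a)$ is fixed by $g_x$ or lies in $S_\kappa(x)$.* Riemann maps centred at these points omit two points of $Z_0$ and all their iterated $g_a$-preimages. So they form a normal family. A constant limit gives a fixed point. A nonconstant limit omits the corresponding $g_x$-preimages, by Hurwitz's theorem, and so maps into the Fatou set. Schwarz's lemma then proves the claim.

On the parameter ray, let $I_a$ be the radius from $v$ to $j$. Recall that $d_{\mathbb D}(u,u^n)\le\log n$ for $0\le u<1$. Applied in the Böttcher disc, this gives $I_a\subset S_{\log3}(a)$.

On the arc in $H_{a_1}$, let $\xi$ be the linearising coordinate with $\xi(c)=1$, so that $\xi(v)=r\eta$. Its critical values are $(r\eta)^{-n}$, $n\ge0$. So $\xi^{-1}$ is univalent on the plane slit along the three half-lines $\eta^k[1,\infty)$. The image of $[r\eta,0]$ lies in $S_{\log4}(a)$. The images of the three half-lines $-\eta^k[0,\infty)$ lie in $S_\kappa(a)$, with $\kappa\to0$ as $r\to1$.

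These last three curves are permuted by $h_a$, and land at fixed points of $g_a$ in the Julia set. Their limits as $r\to1$ are connected sets of fixed points, so they shrink to $z_*$. Hence, for $a$ near $x$, they land on the second cycle of period three, and one of them lands with $\ell_j$. Let $I_a$ follow $\xi^{-1}[r\eta,0]$, then this curve, and then $\ell_j$.

Any Hausdorff limit of the $I_a$, from either side of $x$, is connected. By the claim, it consists of fixed points and points of $S_{\log4}(x)$. By continuity of Böttcher coordinates, its part in the superattracting basin lies on $\ell_j(x)$.

In the model (F), points moved a bounded distance accumulate on the circle only at the unique fixed point $1$. So their closed convex hull lies in $\mathbb D\cup\{1\}$. By (A), it maps homeomorphically onto a compact set $Q_i\subset B_i\cup\{z_*\}$. Connectedness now shows that $\ell_j(x)$ lands at $z_*$, and that every limit lies in
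$$K=\overline{\ell_j(x)}\cup Q_1\cup Q_2\cup Q_3 .$$
The four pieces meet only at $z_*$. So $K$ has a closed disc neighbourhood meeting $Z_m(x)$ only in $j$. For $a$ near $x$, the path $I_a$ lies in this disc. Its class is therefore preserved by transport across $x$.

Transport within $H_{a_1}$ now gives a path which lies in the basin of $v$ until it joins $\ell_j$. This is a capture path of angle $2/7$ or $5/7$ if $j=0$, and of angle $1/7$ or $6/7$ if $j=1$. Conjugation exchanges the two angles. For $j=0$ they are already distinguished by $m=0$, where $\rho(\omega)=v\circ\omega$. ∎

## 5. Fundamental domains

Let $\mathcal G$ be a tree in the parameter sphere with vertex set $P_m\cup\{0,\infty\}$. Its complement is a disc, which lifts to a fundamental domain for $V_{3,m}$. The paths in this disc from the base point to the corners of $\mathcal G$ form Rees's set $\Omega_m$. Within the disc we move the base point to the polynomial of each region.

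An edge has two corners on each side. The loop $\gamma$ crossing only this edge matches the paths to them in pairs, $\omega_i=\gamma*\omega_i'$. Its transport satisfies $\varphi(\rho(\omega_i))=\rho(\omega_i')$, and differs from its lift $\psi$ by pushing $v$ round a loop. These are the matching equations of [R3, 5.6]. We call $\varphi$ and $\psi$ the *matching homeomorphisms*.

In the statement below, the rabbit's tree $T_m'$ is modified by contracting, at each preimage of the trivalent fixed point, the edge leading towards $T$. This gives Rees's tree, apart from its vertex at $\infty$ and the two edges there. Those correspond to the puncture $0$ and the two halves of $[-1,1]$.

**Main Theorem (final version).** *There is such a tree $\mathcal G_m$, which is the union of $[-1,1]$ and four pieces. The pieces lie in the four regions, apart from vertices at $\pm1$, and have the following properties.*

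1. *The piece in $V_3(a_0)$ is isomorphic, as a planar graph, to $T_m'$ for the rabbit. The map $\rho$ takes the path to each corner to the capture path to the corresponding corner. The matching homeomorphisms of an edge fix the corresponding edge of $T_m'$ and its ends. The conjugate statements hold for $\overline{a_0}$.*
2. *The same holds in $V_3(a_1,-)$, with $T_m'$ for the aeroplane.*
3. *The piece in $V_3(a_1,+)$ is an arc from $1$ to $\infty$. It passes in order through real parameters $b_0=1,b_1,\dots,b_{\lfloor m/2\rfloor}$, where $b_p$ has preperiod $2p$.*
   - *Relative to $Y_{2p}$, the two paths to $b_p$ have images $\beta_{q_p}$ and $\beta_{1-q_p}$. For $p=0$ this holds relative to $Y_m$.*
   - *The vertices after $b_p$, up to and including $b_{p+1}$, correspond bijectively to $U^p\cap Z_m$, preserving preperiod. These blocks exhaust $P_m(a_1,+)$.*
   - *The bijection for $m+1$ extends the one for $m$, and the paths to old vertices are unchanged up to homotopy in $V_{3,m}$.*
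   - *An algorithm computes the images of the two paths to a vertex from its index $(z,p)$.*

The first version follows by 4.1 and 4.2, on choosing one path to each centre.

## 6. The easy cases

Let $W$ be $W_0$ for the rabbit, and $W_-\cup H_{a_1}$ for the aeroplane. Both are simply connected.

### 6.1. The Hubbard tree persists

**Lemma.** *Over $W$ there is a holomorphic motion $T(a)$ of $T$ which conjugates the dynamics and avoids $v$.*

*Proof.* The internal rays contained in $T$ are dense in it. By (D), it suffices to move these rays and their centres, avoiding $v$. For the rabbit they are just the $\ell_j$, and $W$ contains no parameter ray.

For the aeroplane, put $M_n=T\cap Z_n$. Suppose that $M_{n-1}$ moves holomorphically over $\overline{W_-}\setminus\{-1\}$ and avoids $v$, as $M_0$ does. Then $M_n$ moves too, by pulling back. Hold $M_n$ fixed and follow $v$ round $\partial W_-$, cutting off the corner at $-1$. By 4.3, $v$ runs out along one of $\beta_{1/7},\beta_{6/7}$, turns about $1$, and returns along the other.

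These two external rays separate $1$ from the rest of $M_n$. So the loop is homotopic to a power of a small loop about $1$. The power is zero because $v\ne1$ in $W_-$. By the argument principle, $v$ avoids $M_n(a)$.

Now pull back the $\ell_j$ successively to move the other rays of $T$. This is possible unless $v$ lies on one of them. Then $a$ is in $H_{-1}$ or in a type III component contained in $W_-$. In the first case the ray is radial in the Böttcher disc, so it ends at $1$ and is $\ell_1$. This puts $a$ on a parameter ray. In the second case $v$ lies in some $M_n$ at the centre of the component. Both are impossible. ∎

### 6.2. Labels

Put
$$T_k(a)=h_a^{-k}T(a),\qquad \mathcal T_k=\{a\in W:v\in T_k(a)\}.$$
For $a\notin\mathcal T_{k-1}$, the conjugacy on $T$ extends to a conjugacy $\chi_a:T_k\to T_k(a)$ of planar trees, holomorphic in $a$. Indeed, extend the conjugacy on $T_{k-1}$ to the sphere, matching the free critical values, and take the lift fixing $\infty$. This lift agrees with the given conjugacy on $T$, since at most two branches of $T$ meet at $0$. By induction it agrees on $T_{k-1}$.

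For $a\in\mathcal T_k\setminus\mathcal T_{k-1}$, define the *label* $\tau(a)=\chi_a^{-1}(v)$. This gives a map $\tau:\mathcal T_m\to T_m\setminus T$, with $\tau^{-1}Z_m=P_m\cap W$.

At such a parameter the orbit of $v$ stays in $T_k(a)$, which does not contain $c$. So the motion of the sphere extending $T(a)$ pulls back under the $m$th iterate to a local motion near $\tau(a)$. By (D), *$\mathcal T_m$ is locally the preimage of $T_m$ under an orientation-preserving branched covering extending $\tau$*. The constant alternative is excluded because the polynomial is not in $\mathcal T_m$.

If $W$ meets $H_{\pm1}$, it does so in one sector between parameter rays, on which $\Phi$ is injective. There $\mathcal T_m$ is a finite union of radii, mapped bijectively by $\tau$ to the radii of $T_m\setminus T$ at $j$. We give $\pm1$ the label $j$.

### 6.3. The rabbit

**Lemma.** *For the rabbit, $\mathcal T_m\cup\{\pm1\}$ is compact.*

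*Proof.* We need only exclude a sequence in $\mathcal T_m$ tending to $x$ or $0$. Let $G$ be $g_x$ in the first case. In the second, let $G(w)=w+w^2$ and work in the coordinate of (3.1). In both cases $v$ tends to the critical value $v_*$ in an immediate parabolic basin $B$ of degree two.

Fix $N$ with $3N\ge m$. Only finitely many parameters make $g_a^N(v)$ a vertex of $T(a)$. So along a subsequence it lies on the open ray $\ell_j$, for a fixed $j$. Parametrise this ray by
$$\gamma_a(t)=\phi_j^{-1}\big(\exp(-2^t\varepsilon_a)\big),\qquad \gamma_a(N)=g_a^N(v).$$
Here $\varepsilon_a\to0$. Otherwise Koebe's theorem would force $G^k(v_*)$ to converge geometrically, which a parabolic orbit does not do.

So $\gamma_a$ extends to the strip $|\operatorname{Im}t|<1$, and is eventually univalent on each compact subset. For $a\in H_{\pm1}$ this uses the fact that $\arg\Phi$ takes finitely many nonzero values, so that the image of the strip avoids $v$ once $\varepsilon_a$ is small.

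These maps omit $0$ and $\infty$, so a subsequence converges to a map $\gamma$ with
$$\gamma(t+1)=G(\gamma(t)),\qquad \gamma(N)=G^N(v_*).$$
The map $\gamma$ is nonconstant, hence univalent. By Montel's theorem its image lies in $B$. Since $G$ is injective on this image, the image contains no critical point.

In the Fatou coordinate of (F), $\gamma(\mathbb R)$ is a simple curve, invariant under translation by $1$, which passes through the integers. An essential simple loop through a marked point of a cylinder is unique up to isotopy fixing that point. So this curve is isotopic to $\mathbb R$ relative to $\mathbb Z$. Lifting successive segments backwards from $G^N(v_*)$ shows that $\gamma(0)=v_*$ and that $\gamma(-1)$ is the critical point. This is a contradiction. ∎

Thus $\tau$ is proper, and has constant degree over each limb. By 6.2, the degree is one over the limbs at $0$ and $1$. It is zero over the limbs at $\infty$, since $v\notin F_\infty$. So $\tau$ is a planar isomorphism from $\mathcal T_m\cup\{\pm1\}$ to $T_m'$.

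Along a path in $W\setminus\mathcal T_m$, the tree $T_m(a)$ moves continuously and avoids $v$. So paths to corners have the stated images. Along a loop crossing only an edge of $\mathcal T_k\setminus\mathcal T_{k-1}$, the tree $T_k(a)$ moves continuously and returns to itself pointwise. So the matching homeomorphisms fix it. Contracting the same edges in both planes proves part 1.

### 6.4. The aeroplane

Here we avoid studying $\mathcal T_m$ near $x$, by showing that crossings there cancel. A generic path in $W\setminus P_m$ has a *word*. This lists the edges of $T_m$ labelling its crossings of $\mathcal T_m$, with the directions of crossing.

**Lemma.** *A generic path following $\omega_{-1}$ or $\omega_{-1}'$ closely, inside $W_-$, has a word which reduces to the empty word.*

*Proof.* For $a\notin\mathcal T_m$, extend $\chi_a$ from $T_m$ to the sphere, matching the free critical values. The extension is unique up to isotopy. Under these identifications, transport across a single crossing is a mapping class $\nu$ of $(\overline{\mathbb C},Y_m)$.

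We first show that $\nu$ depends only on the edge $e$ and the direction. Let $k$ be least with $e\subset T_k$, and put $E_i=Z_i\cup(Z_m\cap T_k)$ for $k\le i\le m$.

- Relative to $E_k$ the class $\nu$ is trivial, because $T_k(a)$ moves continuously through the crossing.
- Its class relative to $E_i$ determines its class relative to $E_i\cup\{v\}$. For it takes the path from $v$ to one side of $e$, in the complement of $T_m$, to the path to the other side.
- This class determines the lift relative to $s^{-1}E_i\supset E_{i+1}$. The lift agrees with $\nu$ relative to $Z_m$.

By induction $\nu$ is determined. So transport depends only on the reduced word.

Transport $T_m(a)$ back along the path, and lift to the universal cover of $\overline{\mathbb C}\setminus Z_m$. The complementary component containing the chosen lift of $v$ determines an ideal polygon. At a crossing, the polygon is replaced by one on the other side of a common side. For a reduced word, successive sides crossed are distinct. So each of them separates the first polygon from the last.

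For our path, 4.3 says that the first and last polygons share an ideal vertex, namely the end of the transported short path. In both polygons this is a corner at $1$ adjacent to $\ell_1$. Every side crossed must end at this vertex, and $\ell_1$ is never crossed. So the reduced word is empty, or it turns about $1$ through all the limb edges there.

Suppose the latter holds, and hence also for the conjugate path. Orient the boundary of $W_-$ positively, cutting off the corner at $-1$. The small arc at the corner crosses each limb edge at $1$ with the far end of that edge on its left. The other two parts each cross it once the opposite way, so the signed total is $-1$. But the boundary is a product of positive loops round punctures, none of which has label $1$. Each contributes a nonnegative amount, a contradiction. ∎

Take a conjugate pair of such paths, bounding a disc which contains $P_m(a_1,-)$. The part of $\mathcal T_m\cup\{-1\}$ in this disc is a finite graph. By the lemma, its free ends on the two paths can be joined in cancelling pairs by disjoint arcs running beside the boundary. Remove any branching over interior points of edges by a small perturbation. Reduced words can equally be read from the modified graph.

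Over each edge $e$ of a limb we now have some closed curves, and some arcs joining vertices labelled by the two ends of $e$. The number of arcs equals the sum of the local degrees at the vertices labelled by either end. It is therefore constant on each limb. The only vertex with a label in $T$ is $-1$. So, by 6.2, the number is one for the limbs at $1$ and zero for all others.

The arcs thus form a planar tree isomorphic to $T_m'$, with vertex set $P_m(a_1,-)\cup\{-1\}$. The closed curves are disjoint from this tree, so they enclose no puncture and can be discarded.

A path to a corner now has empty reduced word, so its image is the corresponding capture path. The loop crossing one edge has a reduced word of one letter $e$. Its transport and lift are those of a single crossing, and so fix $e$. This proves part 2, and with it (3.3).

## 7. The hard case

### 7.1. The parameters $b_p$

**Lemma.** *There are real parameters $1=b_0<b_1<\cdots$ such that $b_p$ has preperiod $2p$ and $(b_p,\infty)$ misses $P_{2p+1}$. Let $\Sigma_p$ be the arc $[-\infty,a_1]\cup[b_p,\infty]$ through $\infty$. For $p\ge1$, the paths from $a_1$ to $b_p$ just below and just above $\Sigma_p$ have images $\beta_{q_p}$ and $\beta_{1-q_p}$ relative to $Y_{2p}$.*

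*Proof.* For $a>1$, the map $h_a$ increases from $1$ to $\infty$ on $(-\infty,0)$, and from $v$ to $1$ on $(c,\infty)$. Also $h_a(v)>5>c$. So $h_a^2$ is increasing on $[v,0]$, with $h_a^2(v)>v$.

By 3.1, $f_0<f_2<\dots<f_{2p}<0$ for large $a$. Decrease $a$ until one of these vanishes. It must be $f_{2p}$, and this defines $b_p$ with the first properties stated. For $a>b_p$, the transported short path is the real segment $[v,z_p]$, where $z_p$ is obtained by pulling back $0$ a total of $p$ times under this branch of $h_a^2$.

Take $R$ large, and move $a$ from $R$ to $-R$ along the lower semicircle. Join $v$ radially to $|z|=\sqrt R$, follow that circle through the upper half-plane to $-\sqrt R$, and go straight to $z_p(a)$. By (3.2), the first $2p$ iterates of this path avoid $Z_0$, except at the endpoint. So this is the transported path.

At $a=-R$ we have $T(a)=[-\infty,1]$. The radial part and its first $2p$ images lie in $(1,\infty)$. Near the circle, $h_a$ is real-symmetric and close to $R/z$, so it keeps non-real points non-real. The path therefore first meets $T_{2p}(a)$ at $-\sqrt R$, from above, and then follows an edge to $z_p$.

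This remains true along $[-R,a_1]\subset H_{a_1}$. For the aeroplane, the ray $2/7$ lands from above at the left end of $F_0$. Its $p$th pull-back under the same branch is the ray $q_p$. So the path is $\beta_{q_p}$. The other statement follows by conjugation. ∎

### 7.2. The arc

We construct disjoint arcs from $a_1$ to the punctures in $W_+$, ordered at $a_1$ between $\omega_1$ and $(-\infty,a_1]$. The $p$th *block* consists of the arcs after the one to $b_p$, up to and including the one to $b_{p+1}$. By (3.3), no arcs are needed for $m\le1$.

Suppose the arcs for $m-1$ are given, and put $k=\lfloor m/2\rfloor$. Perturb their interiors to miss $P_m$. If $m=2k$, add an arc to $b_k$ just below $\Sigma_k$. Take it so close that the strip between them misses the old arcs and has no point of $P_{2k+1}$ in its interior. This is possible because, inductively, the old arcs meet $\Sigma_k$ only at $a_1$. The new arc corresponds to the unique point of $U^{k-1}$ of preperiod $2k$.

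The complement in $W_+$ of the arcs and the closed strip is connected, and it reaches $a_1$ in every block. So each remaining new puncture can be joined to $a_1$ in any chosen block. By (3.3), we can give the $p$th block exactly as many new arcs as $U^p$ has points of preperiod $m$. Pair these arcs, in order, with those points in lexicographic order.

Join the ends of consecutive arcs by edges running closely beside them. This gives an arc from $1$ to $\infty$ through all of $P_m(a_1,+)$. The paths to its corners on one side are the arcs we have drawn. The last edge is homotopic to $[b_k,\infty]$, so the second path to $b_k$ runs just above $\Sigma_k$. Forgetting the new punctures gives back the previous stage. With 4.3 and 7.1, this proves the first three items of part 3.

### 7.3. The algorithm

All these arcs, including $\omega_1$, are isotopic in $V_{3,m}$ to polygonal arcs with algebraic vertices. Along such an arc, $Y_m(a)$ is a semialgebraic braid. So its image under $\rho$ can be computed by cylindrical algebraic decomposition [BPR]. Near $a=1$ we may use the straight segment from $v$ to $0$ as the short path, by Koebe's theorem.

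By 4.2 and 4.3, a polygonal arc is homotopic to $\omega_1$ exactly when its image is $\beta_{2/7}$. The other requirements in 7.2 are decidable conditions on polygons in a punctured plane. At each stage, enumerate polygonal systems and take the first which meets them. The construction in 7.2 applies to any admissible previous stage, so the search terminates. Applying $\rho$ to the two paths indexed by $(z,p)$ gives the required output.

The four pieces and $[-1,1]$ together form a tree with vertex set $P_m\cup\{0,\infty\}$. This completes the proof of the Main Theorem. ∎

## References

[AY] Aspenberg, M. and Yampolsky, M., Mating non-renormalizable quadratic polynomials. Comm. Math. Phys. 287 (2009), 1–40.

[BPR] Basu, S., Pollack, R. and Roy, M.-F., Algorithms in Real Algebraic Geometry. Springer, 2006.

[BCT] Buff, X., Cui, G. and Tan Lei, Teichmüller spaces and holomorphic dynamics. Handbook of Teichmüller Theory IV, EMS, 2014.

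[DH1] Douady, A. and Hubbard, J.H., Étude dynamique des polynômes complexes. Publ. Math. d'Orsay, 1984–85.

[DH2] Douady, A. and Hubbard, J.H., On the dynamics of polynomial-like mappings. Ann. Sci. École Norm. Sup. 18 (1985), 287–343.

[DH3] Douady, A. and Hubbard, J.H., A proof of Thurston's topological characterization of rational functions. Acta Math. 171 (1993), 263–297.

[L] Luo, J., Combinatorics and Holomorphic Dynamics: Captures, Matings and Newton's Method. Thesis, Cornell University, 1995.

[MSS] Mañé, R., Sad, P. and Sullivan, D., On the dynamics of rational maps. Ann. Sci. École Norm. Sup. 16 (1983), 193–217.

[M1] Milnor, J., Geometry and dynamics of quadratic rational maps. Experiment. Math. 2 (1993), 37–83.

[M2] Milnor, J., Dynamics in One Complex Variable, third edition. Princeton University Press, 2006.

[PR] Petersen, C.L. and Ryd, G., Convergence of rational rays in parameter spaces. In The Mandelbrot Set, Theme and Variations, Cambridge University Press, 2000.

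[PZ] Petersen, C.L. and Zakeri, S., Hausdorff limits of external rays: the topological picture. arXiv:2309.01027.

[R1] Rees, M., Components of degree two hyperbolic rational maps. Invent. Math. 100 (1990), 357–382.

[R2] Rees, M., Views of Parameter Space: Topographer and Resident. Astérisque 288 (2003).

[R3] Rees, M., A Fundamental Domain for $V_3$. Mém. Soc. Math. Fr. 121 (2010). arXiv:0904.0328.

[R4] Rees, M., The parameter capture map for $V_3$. arXiv:1201.4082.

[S] Słodkowski, Z., Holomorphic motions and polynomial hulls. Proc. Amer. Math. Soc. 111 (1991), 347–355.

[TY] Tan Lei and Yin, Y., Local connectivity of the Julia set for geometrically finite rational maps. Sci. China Ser. A 39 (1996), 39–47.

[T] Timorin, V., The external boundary of $M_2$. Fields Inst. Commun. 53 (2008).

[W] Wittner, B., On the bifurcation loci of rational maps of degree two. Thesis, Cornell University, 1988.
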